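\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathbb A}
\newcommand{\Sk}{\mathbb S}
\newcommand{\Gsyn}{G_{\mathrm{syn}}}
\newcommand{\Gsem}{G_{\mathrm{sem}}}
\newcommand{\Gpt}{G_{\mathrm{pt}}}
\newcommand{\PiE}{\Pi_2^{\mathsf{EXP}}}
\newcommand{\act}{\mathit{act}}
\newcommand{\open}{\mathit{open}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\can}{can}

\title{Unrestricted and Complete Symmetry Breaking\\ for Dependency Quantified Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

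\begin{document}
\maketitle

\begin{abstract}
The lex-leader construction of Seip, Hofstadler, Kauers, and Seidl for dependency quantified Boolean formulas (DQBF) applies only to symmetries that satisfy a lex-permissibility condition. We remove this condition. Using auxiliary variables, we construct a breaker for an arbitrary set of symmetries that has the same linear size bound, implies the earlier breaker, and is complete for groups of order two. We also address their question of when the original predicates are sound. For involutions we give an exact syntactic criterion. In general the problem is complete for the second level of the exponential hierarchy, so no criterion of this kind exists. Finally, we study complete symmetry breaking. Polynomial size suffices for every syntactic symmetry group, and for the full semantic group if the dependency sets form a chain. Unless unsatisfiability has nondeterministic circuits of quasipolynomial size, it does not suffice for the semantic group in general, even for a syntactic group of order three or for two existential variables.
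\end{abstract}

\section{Introduction}

\emph{Symmetry breaking} adds constraints to a formula so that a solver has to consider only part of each class of equivalent solutions. The standard method in SAT is the \emph{lex-leader} construction of Crawford et al.~\cite{CGLR96}, which requires a solution to be lexicographically no larger than its symmetric images. Kauers and Seidl~\cite{KS18} developed a corresponding theory for QBF. Ideally a breaker is \emph{complete} and keeps a single member of each class. For SAT, Anders, Brenner, and Rattan~\cite{ABR24} showed that generating complete breakers in polynomial time would put graph isomorphism in $\mathsf{coNP}$. They also observed that Babai's canonical forms~\cite{Bab19} give complete breakers of quasipolynomial size.

\emph{Dependency quantified Boolean formulas (DQBF)} specify for each existential variable the universal variables on which it may depend. Their decision problem is $\mathsf{NEXP}$-complete~\cite{PRA01}, and they encode many succinct combinatorial problems~\cite{CHLT22}. Seip, Hofstadler, Kauers, and Seidl~\cite{SHKS} extended the theory of~\cite{KS18} to this setting. They attach a predicate $\psi_{j,g}$ to each existential variable $y_j$ and each symmetry $g$. Their main theorem, to our knowledge the strongest general result on the subject, says that the predicates of all \emph{lex-permissible} pairs $(j,g)$ together form a symmetry breaker of linear size.

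\paragraph{Motivation and outline.}
Lex-permissibility requires $g$ to fix every existential variable whose dependency set is incomparable with that of $y_j$. This excludes most symmetries of succinct encodings. For succinct graph colouring, for instance, no constraint remains. It is shown in~\cite{SHKS} that the condition is not necessary, but also that it cannot simply be omitted, and an exact characterisation is left open. In this paper we ask how much symmetry can be broken without any such condition.

\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:prelim} recalls the framework of~\cite{SHKS}. Section~\ref{sec:sem} describes the orbits of the semantic symmetry group and all ways of applying a symmetry locally.
\item In Section~\ref{sec:lex} we construct a lex-leader breaker for \emph{arbitrary} symmetries (Theorem~\ref{thm:main}). It enforces minimality under all local applications at once, implies the breaker of~\cite{SHKS}, and satisfies the same size bound. It uses one extra copy of the universal variables, which can be avoided at the cost of a factor $|X|$ in size.
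\item In Section~\ref{sec:tight} we turn to the open question. We characterise the sound pairs $(j,g)$ when $g$ is an involution (Theorem~\ref{thm:inv}), and we show that soundness is $\PiE$-complete in general (Theorem~\ref{thm:hard}).
\item In Section~\ref{sec:complete} we give complete breakers of polynomial size for a group containing all syntactic symmetries and all local transformations behind the breaker of~\cite{SHKS} (Theorem~\ref{thm:pt}). For the full semantic group, completeness is achievable if the syntactic group has order two or the dependency sets form a chain (Theorems~\ref{thm:main} and~\ref{thm:chain}). Under a standard complexity assumption, neither hypothesis can be relaxed (Theorem~\ref{thm:lower}).
\end{enumerate}

Our results are theoretical, and we report no experiments. The breaker of Theorem~\ref{thm:main} is explicit, whereas those of Section~\ref{sec:complete} encode Turing machines.

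\section{Preliminaries}\label{sec:prelim}

We follow the notation of~\cite{SHKS}.

\subsection{Dependency Quantified Boolean Formulas}

For a set $V$ of variables, $\A(V)$ is the set of assignments and $\B(V)$ is the algebra of Boolean formulas modulo equivalence. A variable is \emph{essential} for a formula if the value of the formula depends on it. A \emph{prefix} has the form
\[
P=\forall X\,\exists y_1(D_1)\cdots\exists y_k(D_k),\qquad D_i\subseteq X.
\]
We put $n=|X|$, $Y=\{y_1,\dots,y_k\}$, and $\Omega=\A(X\cup Y)$. An \emph{interpretation} $s\in\Sk(P)$ consists of functions $s_i\colon\A(D_i)\to\{0,1\}$. It extends each $\sigma\in\A(X)$ to an assignment $\sigma_s\in\Omega$, and its \emph{graph} is $\gr(s)=\{\sigma_s\mid\sigma\in\A(X)\}$. It is a \emph{model} of $P.\varphi$ if all assignments in $\gr(s)$ satisfy $\varphi$. A \emph{$y_i$-cluster} is the set of all $\sigma\in\A(X)$ with prescribed values on $D_i$.

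We write $D_i\parallel D_j$ for incomparable sets, and we put
\[
Y_{\subseteq D}=\{y_i\mid D_i\subseteq D\},\qquad Y_{\subsetneq D}=\{y_i\mid D_i\subsetneq D\}.
\]
The prefix is \emph{topologically ordered} if $D_i\subsetneq D_j$ implies $i<j$. Tuples of bits are compared lexicographically and are identified with binary numbers. For interpretations, $s<t$ means that $\sigma_s<\sigma_t$ at the least $\sigma$ where the two differ. The \emph{size} of a CNF is its number of literal occurrences.

\subsection{Symmetries}

An automorphism $g$ of $\B(X\cup Y)$ induces the permutation $\hat g$ of $\Omega$ given by $\hat g(\omega)(v)=[g(v)]_\omega$. It is \emph{prefix-admissible} if it maps $\B(X)$ and $\B(Y)$ to themselves and
\begin{equation}\label{eq:adm}
g^{-1}(\B(D_l))\subseteq\B(D_i)\quad\text{whenever $y_l$ is essential for $g(y_i)$.}
\end{equation}
Then $\hat g$ acts separately on $\A(X)$ and $\A(Y)$. By~\cite[Section~3.1]{SHKS}, the prefix-admissible automorphisms form a group $\Adm(P)$, and each of them induces a permutation $s\mapsto g(s)$ of $\Sk(P)$ with
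\begin{equation}\label{eq:equi}
\hat g(\sigma)_{g(s)}=\hat g(\sigma_s).
\end{equation}

Throughout, $\Gsyn$ is a subgroup of $\Adm(P)$, and we call its elements \emph{symmetries}. It is a \emph{syntactic symmetry group} of $P.\varphi$ if its elements fix $\varphi$. The associated \emph{semantic group} $\Gsem$ consists of the permutations $f$ of $\Sk(P)$ such that for all $s$ and $\sigma$ some $g\in\Gsyn$ satisfies $\hat g(\sigma)_{f(s)}=\hat g(\sigma_s)$. It preserves the models of every such $P.\varphi$~\cite[Section~3.2]{SHKS}. A symmetry is \emph{literal} if it maps variables to literals, and an \emph{involution} if $g^2=\mathrm{id}$. Symmetries are given by circuits for the images $g(v)$, and groups are given by generators.

\subsection{Symmetry Breakers}

\begin{defi}[Symmetry breaker]\label{def:breaker}
A \emph{constraint} is a DQBF $P^+.\chi$ whose prefix extends $P$ by fresh variables and leaves $D_1,\dots,D_k$ unchanged. It \emph{accepts} $s\in\Sk(P)$ if $s$ extends to a model of $P^+.\chi$. It is a \emph{symmetry breaker} for a group acting on $\Sk(P)$ if it accepts at least one member of every orbit. It is \emph{complete} if it accepts exactly one.
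\end{defi}

If the group preserves the models of $P.\varphi$, then $P.\varphi$ and $P^+.(\varphi\wedge\chi)$ have the same truth value for every breaker. For $P^+=P$ we obtain the conjunctive symmetry breakers of~\cite{SHKS}. Auxiliary variables are admitted in the same way for SAT in~\cite{ABR24}.

For a topologically ordered prefix, put
\[
\psi_{j,g}=\Bigl(\bigwedge_{x\in D_j}(x\leftrightarrow g(x))\wedge\bigwedge_{i<j}(y_i\leftrightarrow g(y_i))\Bigr)\to(y_j\to g(y_j)).
\]
The pair $(j,g)$ is \emph{lex-permissible} if either $\psi_{j,g}=\top$, or $g(\B(D_j))\subseteq\B(D_j)$ and $g$ fixes $y_i$ and all variables in $D_i\setminus D_j$ whenever $D_i\parallel D_j$. The main theorem of~\cite[Section~4.3]{SHKS} states that any conjunction of the $\psi_{j,g}$ over lex-permissible pairs is a breaker for $\Gsem$. Its CNF encoding has size $O(r(n+k)+S)$ for $r$ symmetries given by circuits with $S$ gates in total.

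We also need a version of the Cook--Levin argument for DQBF~\cite{PRA01,CHLT22} in which an interpretation is part of the input. It is proved in Appendix~\ref{app:real}.

\begin{lemma}[Realisation]\label{lem:real}
Fix a nondeterministic Turing machine $M$ and a polynomial $q$. Given a prefix $P$ and a string $\xi$ of total length $N$, one can construct in polynomial time a CNF constraint that accepts $s$ if and only if $M$ accepts $\xi$ together with the table $(\sigma_s(y_i))_{i,\sigma}$ within $2^{q(N)}$ steps.
\end{lemma}

\section{Semantic Symmetries}\label{sec:sem}

\subsection{Orbits}

The \emph{trace} of an interpretation is the set
\[
T(s)=\{\hat g(\sigma_s)\mid g\in\Gsyn,\ \sigma\in\A(X)\}\subseteq\Omega.
\]

\begin{lemma}\label{lem:trace}
The group $\Gsem$ consists of all permutations of $\Sk(P)$ that preserve $T$. Hence $s$ and $t$ lie in the same $\Gsem$-orbit if and only if $T(s)=T(t)$.
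\end{lemma}
\begin{proof}
The condition defining $f\in\Gsem$ says that $T(s)\subseteq T(f(s))$ for all $s$. Since $f$ has finite order, all these inclusions are equalities. If $T(s)=T(t)$, then the transposition of $s$ and $t$ preserves $T$.
\end{proof}

\begin{defi}[Pointwise group]
The group $\Gpt$ consists of all permutations of $\Omega$ that fix every $\Gsyn$-orbit setwise and map graphs of interpretations to graphs of interpretations.
\end{defi}

This group contains every $\hat g$ with $g\in\Gsyn$, and its action on $\Sk(P)$ preserves $T$. Its orbits therefore lie between those of $\Gsyn$ and those of $\Gsem$.

\subsection{Local Applications}

Fix $s$ and $g$. Let $U\subseteq\A(X)$ satisfy $\hat g(U)=U$. If there is an interpretation that coincides with $g(s)$ on $U$ and with $s$ outside $U$, we denote it by $g(s)\sqcup_U s$ and call it a \emph{local application} of $g$ to $s$. This is the gluing operation of~\cite[Section~3.3]{SHKS}. The lex-leader construction there uses only the case that $U$ is a single cluster. We now determine all possible sets $U$.

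\begin{defi}[Blocks]
A $y_i$-cluster is \emph{active} if $s$ and $g(s)$ give $y_i$ different values on it. We call $\sigma$ a \emph{difference point} if $\sigma_s\ne\sigma_{g(s)}$. Draw an arc $\sigma\to\hat g(\sigma)$ for every $\sigma\in\A(X)$. Also draw an arc $\sigma\to\tau$ whenever $\sigma$ and $\tau$ differ in exactly one variable and lie in a common active cluster. The connected components of this digraph are the \emph{blocks} of $(s,g)$.
\end{defi}

Every arc lies on a directed cycle, so blocks are strongly connected.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[label=(\roman*)]
\item The local application $g(s)\sqcup_U s$ exists if and only if $U$ is a union of blocks. In that case its trace is $T(s)$.
\item We have $s\le s'$ for all local applications $s'$ of $g$ to $s$ if and only if, in every block containing a difference point, the least difference point $\sigma$ satisfies $\sigma_s<\sigma_{g(s)}$.
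\end{enumerate}
\end{lemma}
\begin{proof}
(i) The piecewise map is an interpretation exactly when it keeps each $y_i$ constant on each $y_i$-cluster. This means that no active cluster meets both $U$ and its complement. Clusters are connected by changes of single variables, so this condition and $\hat g(U)=U$ together say that no arc leaves $U$. By~\eqref{eq:equi}, the new graph arises from $\gr(s)$ by applying $\hat g$ to the points over $U$. Hence the trace is unchanged.

(ii) The comparison of $s$ with $g(s)\sqcup_U s$ is decided at the least difference point in $U$, which is also the least one in its block. This proves sufficiency. For necessity, take $U$ to be a single block.
\end{proof}

\section{Lex-leader Symmetry Breaking}\label{sec:lex}

\subsection{Weakly Permissible Pairs}

We first relax lex-permissibility while keeping the predicates $\psi_{j,g}$. In this subsection $P$ is topologically ordered.

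\begin{defi}[Weakly permissible pair]\label{def:weak}
Put $D=D_j$. The pair $(j,g)$ is \emph{weakly permissible} if $\psi_{j,g}=\top$ or if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item $g(\B(D))\subseteq\B(D)$.
\item Whenever $\omega$ falsifies $\psi_{j,g}$, $\omega'$ agrees with $\omega$ on $D\cup Y_{\subsetneq D}$, and $D_i\parallel D$, the assignment $\omega'$ satisfies $v\leftrightarrow g(v)$ for all $v\in\{y_i\}\cup D_i$.
\end{enumerate}
\end{defi}

Both conditions are propositional tautology tests of polynomial size. Every lex-permissible pair is weakly permissible: for $v\in D_i\cap D$, the equivalence in (ii) follows from (i) and the antecedent of $\psi_{j,g}$.

\begin{lemma}\label{lem:decrease}
Let $(j,g)$ be weakly permissible, and suppose that $\sigma_s$ falsifies $\psi_{j,g}$. Then some local application $s'$ of $g$ to $s$ satisfies $s'<s$ and lies in the $\Gpt$-orbit of $s$.
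\end{lemma}
\begin{proof}
By (i) and finiteness, $g(\B(D))=\B(D)$. If $D_i\subsetneq D$ and $y_l$ is essential for $g(y_i)$, then \eqref{eq:adm} gives $D_l\subseteq D$ and $|D_l|\le|D_i|$. So $g$ maps $\B(Y_{\subsetneq D})$ to itself.

Let $U$ be the $y_j$-cluster of $\sigma$. Let $W$ be the set of assignments that agree with $\sigma_s$ on $D\cup Y_{\subsetneq D}$. The antecedent of $\psi_{j,g}$ includes $v\leftrightarrow g(v)$ for every variable $v$ in $D\cup Y_{\subsetneq D}$, and these equivalences involve no other variables. They therefore hold throughout $W$, so $\hat g(W)=W$ and $\hat g(U)=U$. Together with (ii), every assignment in $W$ satisfies $v\leftrightarrow g(v)$ for $v\in\{y_i\}\cup D_i$ whenever $D_i\not\supseteq D$.

Let $t$ be any interpretation whose graph meets $W$. Then $\tau_t\in W$ exactly when $\tau\in U$. For $\tau\in U$ and $D_i\not\supseteq D$ we obtain from~\eqref{eq:equi}
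\begin{equation}\label{eq:same}
\tau_{g(t)}(y_i)=\hat g(\tau)_{g(t)}(y_i)=[g(y_i)]_{\tau_t}=\tau_t(y_i).
\end{equation}
So every active cluster of $(t,g)$ that meets $U$ lies inside $U$, and $g(t)\sqcup_U t$ exists. Consider the permutation of $\Omega$ that is $\hat g$ on $W$ and the identity elsewhere. It maps $\gr(t)$ to the graph of $g(t)\sqcup_U t$, and it fixes all graphs that miss $W$. Hence it belongs to $\Gpt$.

Put $s'=g(s)\sqcup_U s$. For $i\le j$, either $D_i\not\supseteq D$ and \eqref{eq:same} applies, or $D_i=D$. In the second case $s'$ gives $y_i$ the value $[g(y_i)]_{\sigma_s}$ throughout $U$, because $\hat g(\sigma)\in U$. This value is $\sigma_s(y_i)$ for $i<j$. For $i=j$ it is $0$, while $\sigma_s(y_j)=1$. Hence $s'<s$.
\end{proof}

Applying the lemma to the least member of a $\Gpt$-orbit gives the following.

\begin{cor}\label{cor:weak}
The conjunction of $\psi_{j,g}$ over all weakly permissible pairs is a symmetry breaker for $\Gpt$, and hence for $\Gsem$.
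\end{cor}

\subsection{A Lex-leader Breaker for Arbitrary Symmetries}

We now express the condition of Lemma~\ref{lem:blocks}(ii) directly. Blocks can be exponentially large and depend on $s$, so we let an auxiliary Skolem function solve a shortest-path problem on them.

\begin{thm}[Unrestricted lex-leader breaker]\label{thm:main}
Let $P$ be any prefix. Let $\Gamma\subseteq\Gsyn$ be any set of $r\ge1$ symmetries, whose images are given by circuits with $S$ gates in total. One can construct in polynomial time a CNF constraint $P^+.\chi_\Gamma$ of size
\[
O\bigl(r(n+k)+S\bigr),
\]
with $n$ new universal variables, that has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It accepts $s$ if and only if $s\le s'$ for every $g\in\Gamma$ and every local application $s'$ of $g$ to $s$, including $s'=g(s)$. Each accepted interpretation extends to exactly one model.
\item It is a symmetry breaker for $\Gsem$.
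\item If $P$ is topologically ordered, then every accepted interpretation is a model of $P.\psi_{j,g}$ for all weakly permissible pairs with $g\in\Gamma$, and in particular for all lex-permissible ones.
\item If $\Gsyn=\{\mathrm{id},g\}$ and $g\in\Gamma$, then it is complete for $\Gsem$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X'$ be a universal copy of $X$. With each new existential tuple $Q$ we introduce a tuple $Q'$ with dependency set $X'$, and we impose $X=X'\to Q=Q'$. Thus, when $(X,X')=(\sigma,\tau)$, the tuples $Q$ and $Q'$ are the values of one function at $\sigma$ and at $\tau$.

\emph{Recognising clusters.} For each $i$ introduce $w_i(X\setminus D_i)$ and $\bar w_i(D_i)$, subject to
\begin{equation}\label{eq:parity}
w_i\oplus\bar w_i=\bigoplus_{x\in X}x,\qquad X=0\to\neg w_i .
\end{equation}
By the first equation, the XOR of $w_i$ with the parity of $X\setminus D_i$ is a function of $D_i$. It is also a function of $X\setminus D_i$, so it is constant. Hence the unique solution makes $w_i$ the parity of $X\setminus D_i$ and $\bar w_i$ the parity of $D_i$. Two assignments that differ in exactly one variable therefore lie in the same $y_i$-cluster if and only if $w_i$ separates them. This test avoids listing the sets $D_i$ in the matrix.

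\emph{The constraints for $g\in\Gamma$.} Introduce tuples $Z=(z_1,\dots,z_k)$, $L$, and $N$ of $k$, $2n+1$, and $n$ bits, all with dependency set $X$. Write $g(X)$ and $g(Y)$ for the tuples of images, and abbreviate
\begin{align*}
E&:=\bigl(X'=g(X)\bigr)\vee\Bigl(X,X'\text{ differ in exactly one place}\ \wedge\ \bigvee_{i}\bigl(y_i\ne z_i\wedge w_i\ne w_i'\bigr)\Bigr),\\
C&:=\begin{cases}2^n\cdot X&\text{if }Y\ne Z,\\ 2^{2n}&\text{otherwise.}\end{cases}
\end{align*}
With integer arithmetic, we impose
\begin{gather}
X'=g(X)\to Z'=g(Y),\label{eq:c1}\\
L\le C,\qquad E\to L\le L'+1,\label{eq:c2}\\
L=C\to N=X,\qquad (L<C\wedge X'\le N)\to\bigl(X'=N\leftrightarrow(E\wedge L=L'+1)\bigr),\label{eq:c3}\\
Y>Z\to L<C.\label{eq:c4}
\end{gather}
Comparison, increment, parity, and the test for exactly one difference all have circuits of linear size. The constraints thus have a circuit of size $O(r(n+k)+S)$. Let $\chi_\Gamma$ be its Tseitin encoding, in which the gate variables depend on $X\cup X'$ and are defined by equivalences.

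\emph{Proof of (a).} Fix $s$. By~\eqref{eq:equi}, constraint~\eqref{eq:c1} says precisely that $Z$ holds the values of $g(s)$. Then $E$ is the arc relation of the digraph of $(s,g)$. Define
\[
\lambda(\sigma)=\min\{C(\tau)+\dist(\sigma,\tau)\mid\tau\text{ lies in the block of }\sigma\}.
\]
Constraint~\eqref{eq:c2} implies $L\le\lambda$ by induction along shortest paths. Constraint~\eqref{eq:c3} says that if $L(\sigma)<C(\sigma)$, then $N(\sigma)$ is the least out-neighbour $\tau$ of $\sigma$ with $L(\sigma)=L(\tau)+1$. If we follow these pointers from $\sigma$, then $L$ drops by one in each step until we reach a point with $L=C$. Hence $L\ge\lambda$. Conversely, $L=\lambda$ satisfies~\eqref{eq:c2}, and the out-neighbour required by~\eqref{eq:c3} exists on a shortest path. So \eqref{eq:parity}--\eqref{eq:c3} have exactly one solution, and in it $L=\lambda$.

All values of $C$ are multiples of $2^n$, and all distances are smaller than $2^n$. A difference point $\sigma$ therefore satisfies $\lambda(\sigma)<C(\sigma)$ if and only if its block contains a smaller difference point. Thus \eqref{eq:c4} says that no least difference point of a block has $\sigma_s>\sigma_{g(s)}$. Now (a) follows from Lemma~\ref{lem:blocks}(ii).

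\emph{Proof of (b) and (c).} Local applications stay in the $\Gsem$-orbit by Lemmas~\ref{lem:trace} and~\ref{lem:blocks}(i). Hence the least member of each orbit is accepted. Part (c) follows from (a) and Lemma~\ref{lem:decrease}.

\emph{Proof of (d).} Let $T(t)=T(s)$. Then $\{\sigma_t,\sigma_{g(t)}\}=\{\sigma_s,\sigma_{g(s)}\}$ for all $\sigma$. Put $U=\{\sigma\mid\sigma_t\ne\sigma_s\}$. For $\sigma\in U$ we have $\sigma_t=\sigma_{g(s)}$ and $\sigma_{g(t)}=\sigma_s\ne\sigma_{g(s)}$. Applying $\hat g$ to the last relation gives $\hat g(\sigma)_t\ne\hat g(\sigma)_s$. So $\hat g(U)=U$ and $t=g(s)\sqcup_U s$. The orbit of $s$ thus consists of the local applications of $g$ to $s$. By (a), only its least member is accepted.
\end{proof}

\begin{rem}
Auxiliary variables are necessary. For $\forall x\,\exists y(\{x\})$ and $g\colon x\mapsto\neg x$, the two constant functions form orbits of their own. Every breaker in $\B(\{x,y\})$ is therefore $\top$, although the functions $x$ and $\neg x$ are symmetric. New \emph{universal} variables are not necessary. Appendix~\ref{app:nouniv} removes them at the cost of a factor $n$ in size.
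\end{rem}

\begin{ex}[Succinct graph colouring]
In the encoding of $3$-colourability in~\cite[Section~2.4]{SHKS}, a universal assignment is a pair of vertices $(u,v)$, and a model returns the colours $(c(u),c(v))$. Let $g$ exchange two colours $a<b$ in both components. The active clusters are the rows and columns of the vertices coloured $a$ or $b$, so they lie in one block. If $v_0$ is the first such vertex, then the least difference point is $(0,v_0)$, and the breaker requires $c(v_0)=a$. The two transpositions of consecutive colours thus enforce value precedence with a breaker of linear size. The lex-permissible pairs give no constraint here.
\end{ex}

\section{Tightness of the Permissibility Conditions}\label{sec:tight}

It is asked in~\cite[Section~4.4]{SHKS} for which pairs $(j,g)$ the predicate $\psi_{j,g}$ is a breaker for $\Gsem$. Enlarging $\Gsyn$ only merges orbits. The pairs that are sound for $\Gsyn=\langle g\rangle$ are therefore those that are sound for every group containing $g$. In this section $P$ is topologically ordered.

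\subsection{Involutions}

Let $g\in\Adm(P)$ be an involution and put $\gamma=\hat g$. Call a set $K$ of variables \emph{adapted} if $g(\B(K))=\B(K^*)$ for some set $K^*$ of variables. Adapted sets are closed under union and intersection. The map $K\mapsto K^*$ is an involution that preserves these operations, inclusion, and cardinality.

\begin{lemma}\label{lem:struct}
\begin{enumerate}[label=(\roman*)]
\item Every dependency set $D$ is adapted, and $D^*$ is a dependency set. The set $Y_{\subseteq D}$ is adapted, with $(Y_{\subseteq D})^*=Y_{\subseteq D^*}$.
\item Let $K$ be adapted. Then $\omega$ and $\omega'$ agree on $K$ if and only if $\gamma\omega$ and $\gamma\omega'$ agree on $K^*$. In particular, $\gamma\omega$ agrees with $\omega$ on $K$ if and only if it does so on $K^*$.
\item Let $K\subsetneq E\subseteq X$ with $K^*=K$ and $E^*=E$. If $\gamma$ fixes $a\in\A(E)$, then it fixes some $b\in\A(E)$ with $b\ne a$ and $b|_K=a|_K$.
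\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $g(g(y_i))=y_i$, there is an $l$ such that $y_l$ is essential for $g(y_i)$ and $y_i$ is essential for $g(y_l)$. By~\eqref{eq:adm}, $g(\B(D_l))\subseteq\B(D_i)$ and $g(\B(D_i))\subseteq\B(D_l)$. So $D_i^*=D_l$. If $y_m$ is essential for $g(y_i)$, then \eqref{eq:adm} gives $\B(D_m)\subseteq g(\B(D_i))=\B(D_i^*)$. Hence $g$ maps $\B(Y_{\subseteq D})$ into $\B(Y_{\subseteq D^*})$, and vice versa.

(ii) The formulas $g(v)$ with $v\in K^*$ generate $\B(K)$. For the second claim take $\omega'=\gamma\omega$.

(iii) The involution $\gamma$ acts on the extensions of $a|_K$ to $E$. Their number is even, so the number of fixed points is even.
\end{proof}

\begin{thm}[Characterisation for involutions]\label{thm:inv}
For an involution $g\in\Adm(P)$ and an index $j$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The pair $(j,g)$ is weakly permissible.
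\item The predicate $\psi_{j,g}$ is a breaker for the semantic group of $\langle g\rangle$.
\item For every $\varphi$ with $g(\varphi)=\varphi$, the formulas $P.\varphi$ and $P.(\varphi\wedge\psi_{j,g})$ have the same truth value.
\end{enumerate}
If $g$ is literal, they are also equivalent to lex-permissibility.
\end{thm}

\begin{proof}
Corollary~\ref{cor:weak} shows that (a) implies (b), and (b) implies (c) as noted after Definition~\ref{def:breaker}. Suppose that (a) fails. We construct a matrix that violates (c).

Put $D=D_j$ and $E=D\cup D^*$. Call $\alpha\in\A(Y)$ \emph{bad} if $\gamma\alpha$ agrees with $\alpha$ on $y_1,\dots,y_{j-1}$, while $\alpha(y_j)=1$ and $(\gamma\alpha)(y_j)=0$. By Lemma~\ref{lem:struct}(ii), an assignment $(\sigma,\alpha)$ falsifies $\psi_{j,g}$ exactly when $\gamma$ fixes $\sigma|_E$ and $\alpha$ is bad. Choose a falsifying assignment $(\sigma,\alpha)$. If Definition~\ref{def:weak}(i) holds, choose it to witness the failure of Definition~\ref{def:weak}(ii). Put $a=\sigma|_E$.

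\emph{Step 1: an opposite assignment.} Let $I=\{y_l\mid D_l\supseteq D\text{ or }D_l\supseteq D^*\}$. Let $\beta$ equal $\gamma\alpha$ on $I$ and $\alpha$ elsewhere. We claim that $\gamma\beta$ is bad.

The variables in $Y_{\subsetneq D}$ precede $y_j$. So $\gamma\alpha=\alpha$ on $Y_{\subsetneq D}$, and by Lemma~\ref{lem:struct} also on $Y_{\subsetneq D^*}$. Hence $\beta=\gamma\alpha$ on $J=Y_{\subseteq D}\cup Y_{\subseteq D^*}$. Since $J^*=J$, we get $\gamma\beta=\alpha$ on $J$. Likewise $(Y\setminus I)^*=Y\setminus I$, so $\gamma\beta=\gamma\alpha$ outside $I$.

Every $y_l\in I$ with $l\le j$ belongs to $J$. Indeed, $D_l\supsetneq D$ is excluded by the order of the prefix. If $D_l\supsetneq D^*$, then all of $Y_{\subseteq D^*}$ precedes $y_j$. Then $\gamma\alpha=\alpha$ on $Y_{\subseteq D^*}$ and hence on $Y_{\subseteq D}$, which fails at $y_j$. Therefore $\gamma\beta$ and $\beta$ agree on $y_1,\dots,y_{j-1}$, and they give $y_j$ the values $1$ and $0$, respectively. This proves the claim.

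\emph{Step 2: two conflicting regions.} Let $b\in\A(E)$ be a fixed point of $\gamma$ other than $a$, to be chosen in Step~3. By Lemma~\ref{lem:struct}(ii), $a$ and $b$ differ both on $D$ and on $D^*$. Let $U_a,U_b\subseteq\A(X)$ be their sets of extensions. Define $s$ as follows. The function $s_l$ takes the value $\beta(y_l)$ on the $y_l$-clusters that meet $U_b$, and the value $\alpha(y_l)$ elsewhere. For $y_l\in I$, no $y_l$-cluster meets both $U_a$ and $U_b$. So $s$ returns $\alpha$ on $U_a$ and $\beta$ on $U_b$.

We may modify $s$ below, but we maintain two properties.
\begin{enumerate}[label=(\arabic*)]
\item The interpretation $s$ returns $\alpha$ at some point of $U_a$ and $\beta$ at some point of $U_b$. Hence $s$ falsifies $\psi_{j,g}$ somewhere on $U_a$, and $g(s)$ falsifies it somewhere on $U_b$.
\item The $y_j$-clusters containing $U_a$ and $U_b$ are active.
\end{enumerate}
It suffices to link these two clusters by a chain of active clusters in which consecutive members intersect. To see this, let $\varphi$ have $T(s)$ as its set of satisfying assignments. Then $g(\varphi)=\varphi$, and $s$ is a model of $P.\varphi$. Every model $t$ coincides with $s$ or with $g(s)$ at each point. On an active cluster, $t$ makes the same choice at all points, and the two alternatives differ at every point. So the choice is constant along the chain. By (1), $t$ falsifies $\psi_{j,g}$, and (c) fails.

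\emph{Step 3: the chain.} Suppose first that Definition~\ref{def:weak}(i) fails, that is, $D^*\ne D$. By Lemma~\ref{lem:struct}(iii), choose $b$ to agree with $a$ on $D\cap D^*$. The assignments $\alpha$ and $\gamma\alpha$ differ on $Y_{\subseteq D}$, hence on $Y_{\subseteq D^*}$, and hence at some $y_l$ with $D_l=D^*$. The $y_l$-cluster containing $U_a$ is active. It meets the $y_j$-cluster containing $U_b$, as required.

Now let $D^*=D$. By the choice of $(\sigma,\alpha)$, there are $D_i\parallel D$, $\tau\in U_a$, and $\alpha'\in\A(Y)$ with $\alpha'=\alpha$ on $Y_{\subsetneq D}$ such that
\[
(\gamma\tau)|_{D_i}\ne\tau|_{D_i}\qquad\text{or}\qquad(\gamma\alpha')(y_i)\ne\alpha'(y_i).
\]
By Lemma~\ref{lem:struct}(iii), choose $b$ to agree with $a$ on $D\cap D_i\cap D_i^*$. We only modify functions $s_l$ with $D_l\not\subseteq D$, which preserves (2). Recall that $\tau_{g(s)}(y_i)=[g(y_i)]_{(\gamma\tau)_s}$.

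\emph{Case $D_i^*=D_i$.} The $y_i$-cluster of $\tau$ meets both $U_a$ and $U_b$, so it suffices to make it active. If $(\gamma\tau)|_{D_i}\ne\tau|_{D_i}$, then the value of $s_i$ on this cluster does not influence $(\gamma\tau)_s$, and we set it to $1-\tau_{g(s)}(y_i)$. Otherwise, for every $l$ with $D_l\subseteq D_i$ and $D_l\not\subseteq D$, we set $s_l$ to $\alpha'(y_l)$ on the $y_l$-cluster of $\tau$. Then $\tau_s$ and $(\gamma\tau)_s$ both agree with $\alpha'$ on $Y_{\subseteq D_i}$. Hence
\[
\tau_{g(s)}(y_i)=(\gamma\alpha')(y_i)\ne\alpha'(y_i)=\tau_s(y_i).
\]
In both situations, the points that differ from $\tau$ on every variable outside $D$ are unaffected, so (1) holds.

\emph{Case $D_i^*\ne D_i$.} Now $y_i\notin Y_{\subseteq D_i^*}$, so changing $s_i$ does not change $g(s)_i$. We can therefore make any $y_i$-clusters active. We do so for the cluster of $\tau$. If it meets $U_b$, the chain is complete. Otherwise choose $\rho\in U_b$ such that $\gamma\rho$ agrees with $\tau$ outside $D$, and make the $y_i$-cluster of $\rho$ active as well. Then $s$ and $g(s)$ differ at $\rho$ on $Y_{\subseteq D_i}$. By Lemma~\ref{lem:struct}(ii), they differ at $\gamma\rho$ on some $y_l$ with $D_l\subseteq D_i^*$. The active $y_l$-cluster of $\gamma\rho$ meets $U_b$. It also meets the $y_i$-cluster of $\tau$, because $\gamma\rho$ and $\tau$ agree on $D_i\cap D_i^*$. This completes the chain. Each of $U_a$ and $U_b$ meets at least two $y_i$-clusters, of which at most one was modified, so (1) holds.

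Finally, let $g$ be literal and $\psi_{j,g}\ne\top$. In Definition~\ref{def:weak}(ii), the value under $\omega'$ of a variable $v\in\{y_i\}\cup(D_i\setminus D)$ is arbitrary. So $v\leftrightarrow g(v)$ holds for all such $\omega'$ only if $g(v)=v$. Hence weak permissibility implies lex-permissibility.
\end{proof}

For literal involutions, any improvement on~\cite{SHKS} that is valid for all groups must therefore change the predicates, as Theorem~\ref{thm:main} does.

\subsection{Arbitrary Symmetries}

A language belongs to $\PiE=\mathsf{coNEXP}^{\mathsf{NP}}$ if membership of $\xi$ can be expressed as follows: for every table $u\colon\{0,1\}^{q(|\xi|)}\to\{0,1\}$, a fixed nondeterministic machine accepts $(\xi,u)$ in time $2^{q'(|\xi|)}$. Here $q$ and $q'$ are polynomials. Complete problems for this class that quantify over Skolem functions appear in~\cite{HKLV16}.

\begin{thm}[Complexity of soundness]\label{thm:hard}
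Given $P$, generators of $\Gsyn$, and a pair $(j,g)$, it is $\PiE$-complete to decide whether $\psi_{j,g}$ is a breaker for $\Gsem$. This remains true for $\Gsyn=\langle g\rangle$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:trace}, the question is whether for every $s$ there is a model $t$ of $P.\psi_{j,g}$ with $T(t)=T(s)$. Traces can be computed in exponential time, which proves membership.

For hardness, apply Lemma~\ref{lem:real} to the prefix $\forall X_0\,\exists u(X_0)$. From an input $\xi$ we obtain a constraint
\[
\forall X_1\,\exists u(X_0)\,\exists v_1(K_1)\cdots\exists v_m(K_m).\ \chi(X_1,u,v_1,\dots,v_m),\qquad X_0\subseteq X_1,
\]
such that $\xi$ is a yes-instance exactly when every function for $u$ extends to a model.

\emph{Construction.} We use $m+2$ \emph{switches}. Switch $\ell$ has a set $K_\ell$, where $K_{m+1}=K_{m+2}=X_0$. Its \emph{enabling condition} $\eta_\ell$ is $\top$ for $\ell\le m$, is $\neg u$ for $\ell=m+1$, and is $u$ for $\ell=m+2$. Let $p_\ell=2f_\ell+1$ be the $\ell$th odd prime.

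The universal variables are those in $X_1$, further variables $\bar u,w,d$, and variables $a_\ell,d_\ell$ for each switch. We call $a_\ell$ the \emph{sign} of the switch. The existential variables are listed in the following order:
\begin{itemize}
\item $u(X_0)$, followed by the variables $e_\ell(K_\ell\cup\{a_\ell,d_\ell\})$;
\item $y_j=y(D)$, where $D=X_1\cup\{\bar u,w,a_1,\dots,a_{m+2}\}$;
\item counters $C_\ell(K_\ell\cup\{a_\ell,d_\ell\})$;
\item $z(\{d\})$ and counters $R_\ell(K_\ell\cup\{d\})$, sorted by the size of their dependency sets.
\end{itemize}
The counters $C_\ell$ and $R_\ell$ have $\lceil\log_2p_\ell\rceil$ bits. This prefix is topologically ordered. Put
\[
\act=\neg\chi(X_1,\bar u,a_1,\dots,a_m)\wedge(\bar u\to a_{m+1})\wedge(\neg\bar u\to a_{m+2}),\qquad
\open_\ell=\eta_\ell\wedge(C_\ell\ge f_\ell).
\]
Let $g$ act by
\[
w\mapsto w\oplus\neg\act,\qquad y\mapsto\neg y,\qquad z\mapsto\neg z,\qquad e_\ell\mapsto e_\ell\oplus\open_\ell,
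\]
and by adding $1$ modulo $p_\ell$ to $C_\ell$ and $R_\ell$. Counter values of at least $p_\ell$ and all other variables are fixed. The map $\hat g$ is bijective. Only $y$ depends on $w$, and $\act\in\B(D)$, so $g$ is prefix-admissible. We have
\[
\psi_{j,g}=\neg\Bigl(\act\wedge y\wedge\bigwedge_\ell\neg\open_\ell\Bigr).
\]

\emph{Yes-instances.} Let $s$ be any interpretation. Choose functions $v_1,\dots,v_m$ that extend its function for $u$ to a model of $\chi$. For $\kappa\in\A(K_\ell)$, let the \emph{target sign} be $1-v_\ell(\kappa)$ if $\ell\le m$, and $1$ otherwise. At $\kappa$ and the target sign, $s$ gives $C_\ell$ two values, one for each value of $d_\ell$. Each of them is moved below $f_\ell$ by at most $f_\ell$ of the $p_\ell$ possible shifts. Since $2f_\ell<p_\ell$, some shift $o_\ell(\kappa)$ makes both values at least $f_\ell$.

For each $\sigma$, choose an even integer $r(\sigma)$ with $r(\sigma)\equiv o_\ell(\sigma|_{K_\ell})\pmod{p_\ell}$ for all $\ell$. Put $\sigma_t=\hat g^{\,r(\sigma)}(\sigma_s)$. Even powers of $\hat g$ fix the universal variables and $u,y,z$. The power $\hat g^{\,2p_\ell}$ fixes $e_\ell,C_\ell,R_\ell$, so the exponent acts on these variables only through $o_\ell(\sigma|_{K_\ell})$. Hence $t$ is an interpretation, and $T(t)=T(s)$.

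Suppose that $\act$ holds at $\sigma$. Then $a_\ell\ne v_\ell$ for some $\ell\le m$, or $\bar u\ne u$. In the first case switch $\ell$ has its target sign. In the second case the enabled switch among $m+1$ and $m+2$ has sign $1$. Either way $\sigma_t$ satisfies some $\open_\ell$. Thus $t$ is a model of $P.\psi_{j,g}$.

\emph{No-instances.} Let $s$ give $u$ a function that does not extend to a model of $\chi$. For the other variables let $s$ set
\[
y=w,\qquad z=e_\ell=R_\ell=0,\qquad C_\ell=a_\ell+f_\ell d_\ell .
\]
Let $T(t)=T(s)$. Then $t$ has the same function for $u$. Its counter values are smaller than $p_\ell$ and satisfy $C_\ell\equiv a_\ell+f_\ell d_\ell+R_\ell\pmod{p_\ell}$ everywhere. From now on put $d=0$, so that $R_\ell$ is a function of $\kappa\in\A(K_\ell)$.

The residues of $c$ and $c+f_\ell$ modulo $p_\ell$ are both at least $f_\ell$ only if $c\equiv f_\ell$. For each $\kappa$, this happens with $c=a_\ell+R_\ell(\kappa)$ for at most one sign $a_\ell$. So there is a sign $b_\ell(\kappa)$ for which some value of $d_\ell$ gives $C_\ell<f_\ell$.

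By the choice of $u$, some assignment to $X_1$ falsifies $\chi(X_1,u,b_1,\dots,b_m)$. Extend it by $\bar u=u$. Give each enabled switch the sign $b_\ell$ and a value of $d_\ell$ with $C_\ell<f_\ell$. Give the disabled switch the sign $1$. Now $\act$ holds and no $\open_\ell$ does, for both values of $w$. The map $\hat g$ fixes these two universal assignments and preserves $y\oplus z$. So $t$ satisfies $y\oplus z=w$ at both. As $z$ does not depend on $w$, one of them has $y=1$ and falsifies $\psi_{j,g}$.
\end{proof}

By the time hierarchy theorem for alternating machines, $\mathsf P^{\mathsf{NP}}\subseteq\Pi_2^p\subsetneq\PiE$. This gives an unconditional negative answer to the general question.

\begin{cor}
The sound pairs $(j,g)$ admit no characterisation that can be checked in polynomial time, even with an oracle for propositional equivalence.
\end{cor}

\section{Complete Symmetry Breaking}\label{sec:complete}

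Theorem~\ref{thm:main} is complete for groups of order two. We now ask whether polynomial size allows completeness for every group.

\subsection{The Pointwise Group}

We use Babai's theorems~\cite{Bab16,Bab19} in the following form. For vertex-coloured graphs on $N$ vertices, an isomorphism, if one exists, and a canonical form can be computed deterministically in time $\exp((\log N)^{O(1)})$. Here a canonical form satisfies $\can(H)\cong H$, and $\can(H)=\can(H')$ whenever $H\cong H'$.

For SAT this yields breakers of quasipolynomial size~\cite{ABR24}. For DQBF we can afford to run these algorithms on graphs of exponential size. The graph below is an analogue of the microstructure of a constraint problem, whose automorphisms are studied in~\cite{CJJPS06}.

\begin{thm}\label{thm:pt}
Given $P$ and generators of $\Gsyn$, one can construct in polynomial time a complete breaker for $\Gpt$.
\end{thm}
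\begin{proof}
Let $H$ be the graph on $\Omega$ in which two distinct assignments are adjacent if, for every $i$, they agree on $y_i$ whenever they agree on $D_i$. Colour each vertex by its $\Gsyn$-orbit. The cliques with $2^n$ vertices are exactly the graphs of interpretations, and every edge lies in such a clique. Hence $\Gpt$ is the automorphism group of the coloured graph $H$.

Let $H_s$ be $H$ with the vertices of $\gr(s)$ marked. Then $H_s\cong H_t$ if and only if $s$ and $t$ lie in the same $\Gpt$-orbit. Compute $\can(H_s)$, forget the marks, and compute an isomorphism from the result to $H$. It maps the marked vertices to $\gr(s^\circ)$ for some $s^\circ$ in the orbit of $s$. Since $s^\circ$ depends only on $\can(H_s)$, exactly one member of each orbit satisfies $s=s^\circ$. The graph has $2^{n+k}$ vertices, so this test runs in exponential time. Apply Lemma~\ref{lem:real}.
\end{proof}

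This breaker is sound for $\Gsem$ and accepts at most one interpretation from each $\Gsyn$-orbit. By Corollary~\ref{cor:weak}, it accepts no more interpretations than the breaker of~\cite{SHKS} formed from all lex-permissible pairs of the entire group.

\subsection{Linearly Ordered Dependencies}

For prefixes that come from QBFs we can reach $\Gsem$ itself. The resulting constraint is a DQBF.

\begin{thm}\label{thm:chain}
If the dependency sets of $P$ form a chain, then a complete breaker for $\Gsem$ can be constructed in polynomial time.
\end{thm}
\begin{proof}
Let $g\in\Gsyn$, and let $D$ be a dependency set. If $y_l$ is essential for $g(y_i)$, then \eqref{eq:adm} gives $|D_l|\le|D_i|$, and so $D_l\subseteq D_i$. Thus $g$ maps $\B(Y_{\subseteq D})$ onto itself. Some $y_l$ with $D_l=D$ is therefore essential for some $g(y_i)$ with $D_i\subseteq D$, and \eqref{eq:adm} gives $g(\B(D))=\B(D)$.

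Arrange the variables in the quantifier blocks of the corresponding QBF prefix. By the previous paragraph, $\Gsyn$ acts on the assignments to the first $h$ blocks, for every $h$. Call the orbits of these actions \emph{types}. Restriction makes the types into a tree. Every assignment of type $v$ has the same number $\mu(w)\ge1$ of extensions of a given child type $w$.

An interpretation is a tree of partial assignments. It contains all extensions of a node at a universal block, and exactly one at an existential block. Call a type \emph{present} if it contains a restriction of an element of $T(s)$. At a universal block, all children of a present type are present. Put $\nu(v)=1$ for the present types of total assignments. For the other present types, with $w$ ranging over the present children of $v$, put
\[
\nu(v)=\begin{cases}\sum_w\nu(w)&\text{if the next block is existential,}\\[2pt] \max_w\lceil\nu(w)/\mu(w)\rceil&\text{if it is universal.}\end{cases}
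\]
By induction from the leaves, $s$ has at least $\nu(v)$ nodes of each present type $v$. In particular, $\nu=1$ at the root.

Now build an interpretation $s^\circ$ from the root, such that all nodes have present types and each present type $v$ has at least $\nu(v)$ nodes. A universal block preserves this property automatically. At an existential block, go through the nodes of type $v$ in lexicographic order. Assign $\nu(w)$ of them to each present child $w$, and assign the rest to the first present child. Give each node its least extension of the assigned type.

Then $T(s^\circ)=T(s)$, and $s^\circ$ is computed from $T(s)$ alone in exponential time. Apply Lemma~\ref{lem:real} to the test $s=s^\circ$.
\end{proof}

\subsection{A Lower Bound}

We consider two families of literal symmetry groups.
\begin{enumerate}[label=(\Alph*)]
\item The prefix is $\forall U,F,V,W\,\exists y_1(U\cup F\cup W)\,\exists y_2(F\cup V\cup W)\,\exists y_3(U\cup V\cup W)$, with $|U|=|F|=|V|=m$ and $|W|=3$. The group has order three and permutes the variables in $W$ cyclically.
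\item The prefix is $\forall U,V,W\,\exists y_1(U\cup W)\,\exists y_2(V\cup W)$, with $|U|=|V|=m+1$ and $|W|=m$. The group is generated by the negations of single variables in $W$.
\end{enumerate}

\begin{lemma}\label{lem:colour}
In either family, let $H$ be a loopless graph with $N$ vertices, where $2^m\ge N^2+5$. Every proper $3$-colouring $c$ of $H$ determines an interpretation $s_c$ with the following properties. The trace $T(s_c)$ does not depend on $c$, and every $t$ with this trace determines a proper $3$-colouring of $H$. Both constructions take time $2^{O(m)}$.
\end{lemma}
\begin{proof}
(A) Orient the edges. Encode vertices by assignments to $U$ and to $V$, edges by assignments to $F$, and colours by the three unit vectors in $\A(W)$. At the point $(u,f,v,w)$, let $s_c$ set
\begin{itemize}
\item $y_1=1$ if and only if $u$ is the tail of $f$ and $w=c(u)$;
\item $y_2=1$ if and only if $v$ is the head of $f$ and $w=c(v)$;
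\item $y_3=1$ if and only if $u=v$ is a vertex and $w=c(u)$.
\end{itemize}
All values are $0$ when $w$ is not a colour. For each $(u,f,v)$, the trace records the set of values that $y_1y_2y_3$ takes over the three colours. This set is $\{000,100,010\}$ if $f=(u,v)$. It is $\{000,101\}$ if $u=v$ is the tail of $f$, and $\{000,011\}$ if $u=v$ is the head of $f$. In all other cases at most one variable is ever $1$, and which one does not depend on $c$. So the trace is independent of $c$.

If $t$ has this trace, then $S_v=\{w\mid t_3(v,v,w)=1\}$ is a non-empty set of colours for each vertex $v$. Let $f=(u,v)$ be an edge. The triples $(u,f,u)$ and $(v,f,v)$ show that $t_1(u,f,\cdot)$ and $t_2(f,v,\cdot)$ are the indicator functions of $S_u$ and $S_v$. The triple $(u,f,v)$ shows that these sets are disjoint. Thus $v\mapsto\min S_v$ is a proper colouring.

(B) An interpretation consists of sets $A_u,B_v\subseteq\A(W)$. For each pair $(u,v)$, its trace records which of the sets $A_u\cap B_v$, $A_u\setminus B_v$, $B_v\setminus A_u$, and $\A(W)\setminus(A_u\cup B_v)$ are empty. The reduction resembles the one for biclique covers~\cite{Orl77}.

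Declare three elements of $\A(W)$ to be colours, and let $M$ consist of the others. Choose distinct elements $e,e'\in M$ and $e_{uv}\in M$, the latter for all ordered pairs of distinct non-adjacent vertices. Index the sets by the vertices and by the elements of $M$. Leave unused sets empty, and put
\[
A_u=\{c(u),e\}\cup\{e_{uv}\}_v,\qquad B_v=\{c(v),e'\}\cup\{e_{uv}\}_u,\qquad A_x=B_x=\{x\}\quad(x\in M).
\]
For vertices $u$ and $v$, the set $A_u\cap B_v$ is empty exactly when they are adjacent, and the other three sets are non-empty. For any other pair of indices, at most one of the two sets contains a colour, and it does not matter which colour. So the trace is independent of $c$.

Let $(A',B')$ have the same trace. For each vertex or element $x$ of $M$, let $\iota(x)$ be the least element of $A'_x\cap B'_x$. If $\iota(x)=\iota(x')$, then $A_x\cap B_{x'}$ and $A_{x'}\cap B_x$ are both non-empty. This is impossible for distinct $x,x'\in M$ and for adjacent vertices. It is also impossible for a vertex $v$ and $x\in M$, since $x\notin A_v\cap B_v$. So $\iota$ properly colours $H$ with the three elements outside $\iota(M)$.
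\end{proof}

A complete breaker would thus single out one colouring of every $3$-colourable graph. Blass and Gurevich~\cite{BG84} related canonical forms to such unique choices of witnesses; see also~\cite{FG11}. The last step of the next proof is the tournament argument of Ko~\cite{Ko83}, as used by Hemaspaandra et al.~\cite{HNOS96}.

\begin{thm}\label{thm:lower}
Suppose that family (A) or family (B) has complete breakers for $\Gsem$ of size polynomial in $m$. Then unsatisfiability of propositional formulas of length $N$ has nondeterministic circuits of size $2^{(\log N)^{O(1)}}$.
\end{thm}
\begin{proof}
New variables that do not occur in a breaker can be deleted. Acceptance can therefore be verified in time $2^{m^{O(1)}}$ by guessing the auxiliary functions.

The standard reduction maps a formula $\theta$ of length $O(N)$ to a graph of polynomial size that is $3$-colourable exactly when $\theta$ is satisfiable. Every proper $3$-colouring yields a satisfying assignment in polynomial time. Take $m=O(\log N)$ large enough for Lemma~\ref{lem:colour}, and hard-wire the corresponding breaker. Guess a proper colouring $c$ and an accepted interpretation $t$ with $T(t)=T(s_c)$, and verify the guesses. Output the assignment determined by $t$. This takes quasipolynomial time and succeeds exactly when $\theta$ is satisfiable. By completeness, all successful runs find the same $t$ and give the same output.

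For two distinct formulas of length $N$, at least one of which is satisfiable, run this procedure on their disjunction, taken in lexicographic order. Call the first of the two that is satisfied by the output the \emph{winner}. A winner is always satisfiable.

This defines a tournament on the satisfiable formulas of length $N$. In any tournament some player loses at least half of its games. Repeatedly select such a player, and delete it together with all players that beat it. We obtain a set $Q$ of at most $N+1$ satisfiable formulas such that every other satisfiable formula beats a member of $Q$. Hence $\theta$ is unsatisfiable if and only if $\theta\notin Q$ and $\theta$ loses to every member of $Q$. With $Q$ hard-wired, this can be verified nondeterministically in quasipolynomial time.
\end{proof}

\begin{rem}
The conclusion of Theorem~\ref{thm:lower} would collapse the exponential hierarchy~\cite{SS04}. An unconditional lower bound would prove $\mathsf{NP}\ne\mathsf{coNP}$. Indeed, being the least interpretation with a given trace is a $\mathsf{coNP}$ property of the table of $s$ and the orbit partition of $\Omega$. If $\mathsf{NP}=\mathsf{coNP}$, then Lemma~\ref{lem:real} gives complete breakers of polynomial size for every $\Gsem$.
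\end{rem}

\section{Conclusion}

Lex-leader symmetry breaking for DQBF needs no permissibility condition once auxiliary variables are allowed, and the linear size bound of~\cite{SHKS} is retained. For the original predicates, soundness has an exact syntactic description for involutions and is $\PiE$-complete in general. Complete breakers of polynomial size exist for the pointwise group. For the semantic group they exist when the syntactic group has order two or the dependency sets form a chain. Under the assumption that the conclusion of Theorem~\ref{thm:lower} is false, they cease to exist at order three and at two incomparable dependency sets.

Two questions remain open. Our hardness proof uses non-literal symmetries, so we do not know whether the sound pairs can be recognised efficiently for literal symmetries of order greater than two. We also do not know how the breaker of Theorem~\ref{thm:main} affects current solvers.

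\appendix

\section{CNF Encodings}

\subsection{Proof of Lemma~\ref{lem:real}}\label{app:real}

We may assume that $M$ has one tape and repeats its accepting configuration. A run is a tableau with $2^{q(N)}$ steps and $2^{N^{O(1)}}$ columns over a fixed alphabet. As in the Cook--Levin theorem, a tableau is an accepting run if its first row holds the input, a designated cell of its last row signals acceptance, and all $2\times3$ windows are legal.

Introduce six universal tuples $A_1,\dots,A_6$ for cell addresses. Introduce existential tuples $F_c(A_c)$ for cell contents, with the constraints $A_1=A_c\to F_1=F_c$. These force all $F_c$ to describe one tableau. A circuit of polynomial size checks that $F_1,\dots,F_6$ form a legal window whenever $A_1,\dots,A_6$ are the addresses of a window. Further such circuits check the accepting cell and the part of the first row that does not depend on $s$.

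Store $\sigma_s(y_i)$ in the first row at position $o+2^ni+\sigma$, where $o$ is a fixed offset. For each $i$, require $F_1$ to encode the bit $y_i$ whenever $A_1$ addresses position $o+2^ni+X$ of the first row. Then $s$ extends to a model exactly when an accepting tableau exists. A Tseitin transformation, with gate variables depending on all universal variables, gives the CNF. \qed

\subsection{Avoiding New Universal Variables}\label{app:nouniv}

\begin{prop}
For $n\ge1$, the interpretations accepted in Theorem~\ref{thm:main} are also exactly those accepted by a CNF constraint of size $O(rn(n+k)+S)$ without new universal variables.
\end{prop}
\begin{proof}
Let $Q(X)$ be a tuple and let $x\in X$. Introduce tuples $Q^0$ and $Q^1$ with dependency set $X\setminus\{x\}$, subject to $\neg x\to Q=Q^0$ and $x\to Q=Q^1$. They make the value of $Q$ at the neighbour in direction $x$ available. With a further control bit that depends on $X\setminus\{x\}$, we can define a tuple that arises from $Q$ by exchanging its values along any chosen set of edges in direction $x$.

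By the rearrangeability of the Bene\v{s} network~\cite{Ben65}, every permutation of $\A(X)$ is a product of $2n-1$ such exchanges, in the directions $x_1,\dots,x_n,\dots,x_1$. For each $g$, pass the record $(g(X),g(Y),L)$ through these layers, and require the first component of the result to equal $X$. This forces the permutation to be $\hat g$. At the point $\sigma$, the other two components are then $Z(\sigma)$ and $L(\hat g^{-1}(\sigma))$.

Replacing the arcs $\sigma\to\hat g(\sigma)$ by their reverses does not change the blocks. The arc in direction $x$ is present exactly when $y_i\ne z_i$ for some $i$ with $x\notin D_i$. So each point has at most $n+1$ out-neighbours, and their values of $L$ are all available. Replace \eqref{eq:c2} and \eqref{eq:c3} by the equation
\[
L(\sigma)=\min\Bigl\{C(\sigma),\ 1+\min_{\sigma\to\tau}L(\tau)\Bigr\},
\]
and keep~\eqref{eq:c4}. As in the proof of Theorem~\ref{thm:main}, the only solution of this equation is the shortest-path function $\lambda$, now for the modified digraph. The same interpretations are therefore accepted. Apart from the circuits for its images, each $g$ contributes size $O(n(n+k))$.
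\end{proof}

\end{document}
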